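# Parton branching with positive rates and Drell-Yan transverse momenta at any logarithmic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a single-scale evolution equation of the Kwieciński type for unintegrated parton distributions. Its solution reproduces transverse-momentum-dependent factorization at leading power to all orders in $\alpha_s$, including matching coefficients and flavour mixing. The kernel is given explicitly through N$^3$LL accuracy and by a recursion beyond it. The best previous equation of this type reaches NNLL in the Sudakov factor. We show that equations with the usual recoil $(1-z)\mu$ cannot give the complete NNLL spectrum, and we identify the missing term. All branching rates of the new equation can be made non-negative without loss of accuracy, so a non-negative input gives a non-negative resummed spectrum. Beyond N$^3$LL this last result assumes the standard power counting for soft quarks. The overlap between zeroth- and first-order contributions is subtracted explicitly.

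## I. INTRODUCTION

When the incoming partons carry transverse momenta, the process $q\bar q\to l^+l^-$ alone produces a spectrum in the transverse momentum $p_t$ of the lepton pair. Szczurek and Ślipek [1] calculated this spectrum with unintegrated parton distributions (UPDFs) obeying the Kwieciński equations [2], and added the first-order subprocesses. Their evolution kernel was of leading order, and they did not subtract the overlap of the two contributions. They also remarked that positivity is difficult to ensure in the alternative approach, $b$-space resummation [3].

Both approaches have since been developed. The Kwieciński equations were compared with resummation at low logarithmic order in Refs. [4]. The parton branching method [5] uses the same recoil, with two-loop splitting functions and matching to next-to-leading order. Its Sudakov factor was recently extended to next-to-next-to-leading logarithms (NNLL) [6] with the help of the soft-gluon effective coupling [7]. To our knowledge this is the highest accuracy reached by a branching equation for UPDFs.

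Resummation in $b$ space has reached approximate N$^4$LL [8], and it has momentum-space formulations [9,10]. These do not guarantee positivity. The canonical solution even integrates to zero and must change sign [10]. Positive event weights have been obtained afterwards, by reweighting a generator to a finite set of resummed moments [11]. In a direct Monte Carlo evolution, negative higher-order kernels are a known obstacle [12].

In the present paper we show that one branching equation can have the logarithmic accuracy of $b$-space resummation and non-negative rates together. We also show why the existing equations fall short. The work is analytic, and we make no comparison with data.

## II. FORMALISM

We consider massless QCD with a fixed number of flavours and $\beta_0=\frac{11}{3}C_A-\frac23n_f>0$. We put $a=\alpha_s/4\pi$ and write series as $A=\sum_nA_na^n$. The derivative with respect to $\ln\mu^2$ acts on them as

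$$\partial=-(\beta_0a^2+\beta_1a^3+\dots)\frac{d}{da}.\tag{2.1}$$

The colour charge $C_i$ is $C_F$ for quarks and $C_A$ for gluons, and $T_R=1/2$.

### A. 0-th order Drell-Yan cross section

Let $F_i(x,\vec k,\mu)$ be the density of parton $i$ in $dx\,d^2k$. For a pair of mass $Q$ and rapidity $y$,

$$\frac{d\sigma^{(0)}}{dQ^2dy\,d^2p_t}=\sigma_0\sum_qe_q^2H_q\int d^2k\,\Big[F_q(x_1,\vec k,Q)\,F_{\bar q}(x_2,\vec p_t-\vec k,Q)+(q\leftrightarrow\bar q)\Big].\tag{2.2}$$

Here $\sigma_0=4\pi\alpha^2/(9Q^2s)$ and $x_{1,2}=Qe^{\pm y}/\sqrt s$. The $\overline{\rm MS}$ hard factor $H_q(a(Q))$ is kept as the squared modulus of a form factor, so it is non-negative.

### B. 1-st order Drell-Yan cross section

Compton scattering and annihilation with gluon emission are included by the standard subtraction [3],

$$d\sigma=d\sigma^{(0)}+\big[d\sigma^{\rm coll}-d\sigma^{(0)}\big]_{O(a)}.\tag{2.3}$$

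Here $d\sigma^{\rm coll}$ is the collinear cross section. Both terms in the bracket are expanded in terms of the $\overline{\rm MS}$ distributions $f_i$. The bracket is evaluated in Sec. IV E.

### C. Unintegrated parton distributions

We use the transform

$$\tilde F_i(N,b,\mu)=\int_0^1dx\,x^{N-1}\int d^2k\,e^{i\vec k\cdot\vec b}F_i(x,\vec k,\mu).$$

The evolution is then a matrix equation in parton space,

$$\frac{d\tilde F}{d\ln\mu^2}=\mathcal K(N,b,\mu)\,\tilde F.\tag{2.4}$$

In Refs. [1,2,5,6] every branching has recoil $(1-z)\mu$:

$$\mathcal K^{\rm old}=\int_0^1dz\,z^{N-1}P(z,\mu)\,J_0\big((1-z)\mu b\big)-\text{virtual terms}.\tag{2.5}$$

We propose instead

$$\mathcal K=\mathcal S+\mathcal R+G(a(\mu))\,[J_0(\mu b)-1]+B(a(\mu)),\tag{2.6}$$

$$\mathcal S=\int_0^1\frac{dz}{1-z}\,A\big(a((1-z)\mu)\big)\Big[z^{N+1}J_0\big((1-z)\mu b\big)-1\Big],$$

$$\mathcal R_{ij}=R_{ij}(N,a(\mu))\,J_0(\lambda_{ij}\mu b).$$

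The matrices $A$, $G$ and $B$ are diagonal and independent of $N$. We take $\lambda_{ij}=\lambda\ge1$ when a gluon $j$ turns into a quark or antiquark $i$, and $\lambda_{ij}=1$ otherwise. The constant $\lambda$ is needed only for positivity. A function of $z$ and its Mellin transform are denoted by the same letter.

In momentum space Eq. (2.6) describes three kinds of branching:

| Branching | Rate per $d\ln\mu^2$ | Change of $x$ | Recoil |
|---|---|---|---|
| soft | $A\,z^2dz/(1-z)$ | $x\to zx$ | $(1-z)\mu$ |
| hard collinear, $j\to i$ | $R_{ij}(z)\,dz$ | $x\to zx$ | $\lambda_{ij}\mu$ |
| purely transverse | $G$ | none | $\mu$ |

All recoils have uniform azimuth. The first row has Kwieciński's kinematics. The second is ordered in transverse momentum, as in momentum-space resummation [9]. The third has no counterpart in Eq. (2.5).

### D. Nonperturbative region of small scales

For applications the coupling is frozen below a fixed scale, and the evolution starts at a scale $\mu_0$ from an input that describes the intrinsic motion of partons.

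Our statements about accuracy concern perturbative coefficients, as usual. We define

$$\mu_b=2e^{-\gamma_E}/b,\qquad a_b=a(\mu_b),\qquad\tau=\ln(\mu^2/\mu_b^2),$$

and expand in $a_b$ at fixed $\tau$. The perturbative solution is

$$\tilde F(N,b,\mu)=U(\tau)\,\tilde F(N,0,\mu),\qquad U(-\infty)=1.\tag{2.7}$$

The sign $\simeq$ means equality at every order and fixed $N$, up to terms that vanish as a power of $1/(\mu b)$. We write $\mathcal K_0$ for the kernel at $b=0$.

## III. RELATION TO $b$-SPACE RESUMMATION

### A. Known results

The factorization theorem [3] states that for $Qb\gg1$ the Fourier transform of the cross section is that of Eq. (2.2), with $\tilde F$ replaced by

$$T(N,b,\mu)=\exp\Big\{-\int_0^\tau d\tau'\Big[\frac{\tau-\tau'}2(\Gamma-2\partial D)+D+\frac{\gamma_V}2\Big]\Big\}\;\mathcal C(N,a_b)\,f(N,\mu_b).\tag{3.1}$$

The coupling under the integral is taken at $\mu_b^2e^{\tau'}$. We use the conventions of Ref. [13], with the cusp anomalous dimension normalized as $\Gamma=4C_ia+\dots$. The function $\gamma_V$ is the non-cusp anomalous dimension, $D$ is the Collins-Soper kernel at $\mu_b$, and $\mathcal C$ is the matching matrix. The common form with $-\tau D(a_b)$ outside the integral follows by partial integration. The collinear distributions obey $df/d\ln\mu^2=\gamma f$.

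We need the large-$N$ structure of $\gamma$ and $\mathcal C$. Call a function *log-bounded* if it is analytic for ${\rm Re}\,N>1$ and bounded by a constant times a power of $\ln(2+|N|)$ in each half-plane ${\rm Re}\,N\ge N_0>1$. Let $\mathcal N$ be the set of matrix series whose coefficients are $1/N$ times log-bounded functions. This set is closed under products, and under multiplication by log-bounded diagonal matrices.

With $\bar N=Ne^{\gamma_E}$, the known threshold limits read

$$\gamma=-\Gamma\ln\bar N+\gamma_\delta\pmod{\mathcal N},\qquad\mathcal C=\exp(2D\ln\bar N+c)\pmod{\mathcal N},\tag{3.2}$$

where $\gamma_\delta$ and $c$ are diagonal and independent of $N$. See Refs. [14] for the first relation and Refs. [13,15] for the second. Both agree with the three-loop calculations [16,17]. We take Eqs. (3.1) and (3.2) as input.

For positivity we use a smaller class $\mathcal N'$. In it the entries between two different quarks or antiquarks are $1/N^2$ times log-bounded functions. It has the same closure properties.

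**Condition (S).** Equation (3.2) holds with $\mathcal N'$ in place of $\mathcal N$.

This is the usual rule that each soft fermion costs a power of $1-z$. It holds for the three-loop $\gamma$ [16] and the two-loop $\mathcal C$ [13], which suffices through N$^3$LL. At higher orders we treat it as a hypothesis.

The low-order values are [13,18]

$$D_1=0,\quad c_1=-\zeta_2C_i,\quad\gamma_\delta+\tfrac12\gamma_V=(\zeta_2\beta_0C_i-D_2)\,a^2+O(a^3).\tag{3.3}$$

Apart from $c_1\delta(1-z)$ on the diagonal, the nonzero entries of $\mathcal C_1$ are

$$\mathcal C_{1,qq}=2C_F(1-z),\quad\mathcal C_{1,qg}=4T_Rz(1-z),\quad\mathcal C_{1,gq}=2C_Fz.\tag{3.4}$$

### B. The solution at large $\mu b$

For $0<\eta<1/4$ we have the standard integral

$$\int_0^\infty\frac{d\kappa^2}{\kappa^2}\Big(\frac{\kappa^2}{\mu_b^2}\Big)^\eta J_0(\kappa b)=\frac{h(\eta)}\eta,\qquad h(\eta)=e^{2\gamma_E\eta}\frac{\Gamma(1+\eta)}{\Gamma(1-\eta)}=1-\frac{2\zeta_3}3\eta^3+\dots\tag{3.5}$$

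In this formula $\Gamma$ is Euler's function. We also define $X(\eta)=(h(\eta)-1)/\eta$ and

$$\varphi(\eta)=\int_0^1dz\,\frac{z^{N+1}-1}{(1-z)^{1-2\eta}}=-S_1+\varphi_1\eta+\varphi_2\eta^2+\dots,\tag{3.6}$$

$$\varphi_1=S_1^2+S_2,\qquad\varphi_2=-\tfrac23(S_1^3+3S_1S_2+2S_3).$$

The harmonic sums $S_j$ have argument $N+1$. Functions of $\partial$ are defined by their Taylor series. In particular,

$$\mathcal K_0=\varphi(\partial)A+R+B.\tag{3.7}$$

**Lemma.** For any series $A$, $G$, $B$ and $R\in\mathcal N$, all of order $a$ or higher,

$$\tilde F(N,b,\mu)\simeq\exp\Big\{-\int_0^\tau d\tau'\Big[\frac{\tau-\tau'}2h(\partial)A+G-B-\frac{X(\partial)A}2\Big]\Big\}M(N,a_b)\,\tilde F(N,0,\mu_b).\tag{3.8}$$

Through order $a^n$, the matrix $M$ depends only on the kernel through order $a^n$. Moreover $M=e^{-m}$ modulo $\mathcal N$, where

$$m=\Big[\frac{S_1h(\partial)+\varphi(\partial)}\partial+\frac{X'(\partial)}2\Big]A-X(\partial)G.\tag{3.9}$$

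The same holds with $\mathcal N'$. The fraction in Eq. (3.9) is regular because $\varphi(0)=-S_1$.

*Proof.* First let $R=0$. The equation is then diagonal. The factor that multiplies $\tilde F(N,0,\mu_b)$ has logarithm

$$\int_{-\infty}^\tau(\mathcal K-\mathcal K_0)\,d\tau'+\int_0^\tau\mathcal K_0\,d\tau'.$$

Since $A(a(\kappa))=(\kappa^2/\mu_b^2)^\partial A(a_b)$, we may replace $A$ by $(\kappa^2/\mu_b^2)^\eta$ and put $\eta\to\partial$ at the end. For $0<\eta<1/4$ the real and virtual terms converge separately. Using the recoil $\kappa$ as integration variable, we find that the soft term gives

$$I=\int_0^{\mu^2}\frac{d\kappa^2}{\kappa^2}\Big(\frac{\kappa^2}{\mu_b^2}\Big)^\eta J_0(\kappa b)\int_0^{1-\kappa/\mu}\frac{z^{N+1}dz}{1-z}-\frac{e^{\eta\tau}}{2\eta^2}-\frac{\varphi}\eta.$$

The inner integral is $\ln(\mu/\kappa)-S_1+O(\kappa/\mu)$. We drop the $O(\kappa/\mu)$ term and extend the $\kappa$ integral to infinity. Both errors are analytic near $\eta=0$. They are power suppressed there because $|J_0(t)|\le t^{-1/2}$. Equation (3.5) now gives

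$$\begin{aligned}I&\simeq\Big(\frac\tau2-S_1\Big)\frac h\eta-\frac12\Big(\frac h\eta\Big)'-\frac{e^{\eta\tau}}{2\eta^2}-\frac\varphi\eta\\&=-\frac12\int_0^\tau d\tau'e^{\eta\tau'}\big[(\tau-\tau')h-X\big]-\frac{S_1h+\varphi}\eta-\frac{X'}2.\end{aligned}$$

In the same way the $G$ term gives $(h-e^{\eta\tau})/\eta=X-\int_0^\tau e^{\eta\tau'}d\tau'$. The $B$ term gives $\int_0^\tau B\,d\tau'$. This proves the lemma for $R=0$, with $M=e^{-m}$.

Now restore $R$. Let $V(\tau)$ be the evolution matrix from $0$ to $\tau$ at $b=0$, and let $Y(\tau)=\exp\int_0^\tau(\mathcal K-\mathcal R)\,d\tau'$. For $\tau>0$ the exact solution is

$$\tilde F(N,b,\mu)=Y(\tau)M_+(\tau)M_-\tilde F(N,0,\mu_b),$$

with the ordered exponentials

$$M_-={\rm T}\exp\int_{-\infty}^0V^{-1}(\mathcal K-\mathcal K_0)V\,d\tau',\qquad M_+={\rm T}\exp\int_0^\tau Y^{-1}\mathcal R\,Y\,d\tau'.\tag{3.10}$$

At each order $V^{\pm1}$ is a polynomial in $\tau$. Its coefficients are log-bounded and equal their diagonal $R=0$ values modulo $\mathcal N$. The bound $|J_0(t)-1|\le t^2/4$ supplies a factor $e^{\tau'}$ in $\mathcal K-\mathcal K_0$, uniformly in $N$. Hence the integrals in $M_-$ converge absolutely, and $M_-$ equals its $R=0$ value modulo $\mathcal N$.

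For $\tau>0$ we use

$$\big|z^{N+1}J_0((1-z)\mu b)-1\big|\le\min\{2,\,(|N+1|+\mu b)(1-z)\}.$$

It bounds every coefficient of $Y^{\pm1}$ by a power of $\tau+\ln(2+|N|)$. Each $\mathcal R$ contains a Bessel function of size $O(e^{-\tau'/4})$. Therefore $M_+(\tau)$ converges, with a power-suppressed error, to an element of $1+\mathcal N$.

Since $Y$ does not depend on $R$, the $R=0$ result completes the proof. $\square$

## IV. RESULTS

### A. 0-th order component to all orders

**Result 1.** For each $\lambda\ge1$ there is exactly one kernel (2.6) with $R\in\mathcal N$, and one matrix $Z=1+O(a)$, such that

$$\tilde F(N,0,\mu)=Z(N,a(\mu))f(N,\mu),\qquad\tilde F(N,b,\mu)\simeq T(N,b,\mu).$$

The diagonal functions are

$$A=h(\partial)^{-1}(\Gamma-2\partial D),\tag{4.1}$$

$$G=h(\partial)^{-1}\Big[\gamma_\delta+\tfrac12\gamma_V+D+\partial c+\tfrac12h'(\partial)A\Big],\tag{4.2}$$

$$B=G-D-\tfrac12\gamma_V-\tfrac12X(\partial)A.\tag{4.3}$$

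The remaining functions follow recursively from

$$Z=M^{-1}\mathcal C,\qquad R=(\partial Z)Z^{-1}+Z\gamma Z^{-1}-\varphi(\partial)A-B.\tag{4.4}$$

Under condition (S) one has $R\in\mathcal N'$.

*Proof.* The exponents in Eqs. (3.1) and (3.8) agree for all $\tau$ if and only if Eqs. (4.1) and (4.3) hold. The other factors agree if and only if $MZ=\mathcal C$. By Eq. (3.7), $Zf$ solves the $b=0$ equation if and only if $R$ is given by Eq. (4.4).

At order $a^{n+1}$ that expression contains $Z$ only through order $a^n$, and hence only $R_1,\dots,R_n$. It therefore determines $R_{n+1}$. We must show that $R_{n+1}\in\mathcal N$, so that the recursion can continue.

Suppose $R_1,\dots,R_n\in\mathcal N$. The lemma and Eq. (3.2) give, through order $a^n$,

$$Z=\exp(m+2D\ln\bar N+c)\pmod{\mathcal N}.$$

Thus $Z$ commutes with $\gamma$ modulo $\mathcal N$. From Eq. (3.9),

$$\partial m=\big[S_1h+\varphi+\tfrac12\partial X'\big]A-(h-1)G,$$

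where all functions have argument $\partial$. We insert this in Eq. (4.4) and use $S_1=\ln\bar N+O(1/N)$, Eq. (4.3) and $X+\eta X'=h'$. Through order $a^{n+1}$ and modulo $\mathcal N$,

$$R=(hA+2\partial D-\Gamma)\ln\bar N+\Big[\gamma_\delta+\tfrac12\gamma_V+D+\partial c+\tfrac12h'A-hG\Big].$$

The first term vanishes by Eq. (4.1). The second vanishes if and only if Eq. (4.2) holds. This proves existence and uniqueness. The same argument applies to $\mathcal N'$. $\square$

The zeroth-order formula (2.2) therefore contains the whole leading-power spectrum. The integral of $F$ over $\vec k$ is a collinear distribution in the factorization scheme defined by $Z$. The idea of adapting the scheme to a Monte Carlo evolution appears in Refs. [12].

For finite accuracy we keep $A$ through $a^{k+1}$, the functions $R$, $G$, $B$ through $a^k$, and $Z$, $H_q$ through $a^{k-1}$. The coupling runs at $k+1$ loops. The lemma applies to this truncated kernel, so the solution again has the form (3.1), with:

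- the two Sudakov coefficients correct through $a^{k+1}$ and $a^k$;
- the collinear anomalous dimension $Z^{-1}(\mathcal K_0Z-\partial Z)$ correct through $a^k$;
- the matching matrix $MZ$ correct through $a^{k-1}$.

This is the standard definition of N$^k$LL accuracy.

### B. The kernel through N$^3$LL

Equation (4.1) gives $A_1=\Gamma_1$, $A_2=\Gamma_2$ and

$$A_3=\Gamma_3+4\beta_0D_2,\qquad A_4=\Gamma_4+6\beta_0D_3+4\beta_1D_2-4\zeta_3\beta_0^3\Gamma_1.\tag{4.5}$$

Through $A_3$ this is the known soft-gluon coupling [7] used in Refs. [6].

Equations (4.2) and (3.3) give $G_1=0$ and

$$G_2=2\zeta_2\beta_0C_i>0.\tag{4.6}$$

At the next order, with the values of Refs. [13,18,19],

$$\begin{aligned}G_3&=(\gamma_\delta+\tfrac12\gamma_V)_3+D_3-2\beta_0c_2-\beta_1c_1-2\zeta_3\beta_0^2\Gamma_1\\&=\zeta_2\big(\tfrac12\beta_1\Gamma_1+\beta_0\Gamma_2\big)-C_i\beta_0\big(21\zeta_4C_A+4\zeta_3\beta_0\big).\end{aligned}\tag{4.7}$$

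The combination $\beta_0\zeta_2$ is familiar from the two-loop Sudakov coefficient [20] and from final-state NNLL showers [21]. Here it becomes the rate of a separate branching.

A heuristic argument, not used in any proof, checks these values. The rapidity range of a soft cluster with mass $M_c$ is shortened by $\frac12\ln(1+M_c^2/\kappa^2)$. For a coupling proportional to $\kappa^{2\eta}$, the dispersive weight of the cluster is $dM_c^2\,M_c^{2\eta-2}/(M_c^2+\kappa^2)$. The mean of the logarithm is then $\zeta_2\eta+\zeta_3\eta^2+\dots$. This suggests $G\approx-\frac12(\zeta_2\partial+\zeta_3\partial^2)A$, which reproduces Eqs. (4.6) and (4.7) except for the $\zeta_4$ term.

At first order $B_1=3C_F$ for quarks, $B_1=\beta_0$ for gluons, and

$$\begin{aligned}R_{1,qq}&=2C_F(1+z),&R_{1,qg}&=2T_R[z^2+(1-z)^2],\\R_{1,gq}&=2C_F\frac{1+(1-z)^2}z,&R_{1,gg}&=4C_A\Big[z+\frac{1-z}z+z(1-z)\Big].\end{aligned}\tag{4.8}$$

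To obtain $R_2$ and $R_3$ we need $M$ through $a^2$. In Eq. (2.7) write $U=U_dU'$, where $U_d$ is the diagonal solution for $R=0$. Then

$$\frac{dU'}{d\tau}=(\mathcal R-R)U'+[\mathcal K_0,U']+[\mathcal R,\ln U_d]+O(a^3).$$

Through second order only two types of integral occur.

The first type contains one Bessel function times a polynomial of degree at most one in $\tau$. Because $X(0)=X'(0)=0$, its asymptotic value is unchanged by the replacement $J_0(\kappa b)\to\theta(\mu_b-\kappa)$.

The second type contains two Bessel functions. It is an integral over $\ln r$ of

$$\int_0^\infty\frac{dt}tJ_0(t)[J_0(rt)-1]=-\theta(r-1)\ln r.$$

This identity follows by writing $J_0(t)J_0(rt)$ as the azimuthal average of $J_0(t|1+re^{i\phi}|)$, since the average of $\ln|1+re^{i\phi}|$ is $\ln\max(1,r)$. Step functions again give the same value.

We may therefore compute $U'$ with step functions. Put $L=\ln\lambda^2$, and let $\hat R$ be the block of $R$ that turns gluons into quarks and antiquarks. It satisfies $\hat R^2=0$. With step functions the kernel is $\mathcal K_0$ for $\tau<-L$, is $\mathcal K_0-\hat R$ for $-L<\tau<0$, and is diagonal for $\tau>0$. Hence $M=e^{-m}W(0)+O(a^3)$, where

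$$dW/d\tau=-\hat RW+[\mathcal K_0,W],\qquad W(-L)=1.$$

Two iterations, with $a(\mu)=a_b-\beta_0a_b^2\tau+\dots$, give

$$Z=\Big\{1+aL\hat R_1+a^2\Big[L\hat R_2+\frac{L^2}2\big(\beta_0\hat R_1+[\gamma_1,\hat R_1]\big)\Big]\Big\}e^m\,\mathcal C+O(a^3),\tag{4.9}$$

$$m=a\varphi_1A_1+a^2\Big[\varphi_1A_2-\beta_0A_1\Big(\varphi_2-\frac{2\zeta_3}3\Big)\Big]+O(a^3).$$

In particular $Z_1=\mathcal C_1+\varphi_1A_1+L\hat R_1$, and

$$R_2=\gamma_2+S_1A_2-B_2+[Z_1,\gamma_1]-\beta_0(\mathcal C_1+L\hat R_1).\tag{4.10}$$

Inserting Eq. (4.9) in Eq. (4.4) gives $R_3$ by matrix multiplication of published functions. No integral remains to be done for the N$^3$LL kernel in Mellin space.

### C. Accuracy of the usual recoil

Consider any kernel of the form (2.5). We allow each perturbative coefficient of $P$ to be a finite sum of terms $\ln^j(1-z)/(1-z)$, plus a remainder bounded by $1/z$ times powers of $\ln z$ and $\ln(1-z)$. This covers the choices $\alpha_s(\mu)$ and $\alpha_s((1-z)\mu)$, effective couplings, and higher-order splitting functions. The virtual terms, the factorization scheme and the hard factor are arbitrary, but independent of $b$.

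**Result 2.** No such equation, evolved to $\mu=\xi Q$ with constant $\xi$, reproduces the $b$ dependence of Eq. (3.1) through order $a^2$ for all $N$. It therefore cannot give the complete NNLL spectrum.

*Proof.* It suffices to consider a non-singlet combination, for which the equation is scalar. With the recoil $\kappa$ as variable,

$$\ln\frac{\tilde F(N,b,\mu)}{\tilde F(N,0,\mu)}=\int_0^{\mu^2}\frac{d\kappa^2}{\kappa^2}\,r(\kappa)\,[J_0(\kappa b)-1],\qquad r(\kappa)=\int_0^{1-\kappa/\mu}dz\,z^{N-1}P\Big(z,\frac\kappa{1-z}\Big).$$

Let $\mathsf d=d/d\ln\mu_b^2$ at fixed $Q$. By Eq. (3.5), the large-$\mu b$ form of the solution obeys $\mathsf d\ln\tilde F=h(\mathsf d)\,r(\mu_b)$, with power corrections dropped from $r$.

On the other hand, Eqs. (3.1), (3.2), (4.1) and (4.2) give, up to terms that vanish as $N\to\infty$,

$$\mathsf d\ln T=(\Gamma-2\partial D)\ln\frac Q{\mu_b\bar N}+\gamma_\delta+\frac{\gamma_V}2+D+\partial c=h(\mathsf d)\Big[A\ln\frac Q{\mu_b\bar N}+G\Big].$$

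The operator $h(\mathsf d)$ is invertible order by order. Agreement therefore requires, for $\kappa\ll Q$ and then $N\to\infty$,

$$r(\kappa)=A(a(\kappa))\ln\frac Q{\kappa\bar N}+G(a(\kappa))+o(1).\tag{4.11}$$

Expand $P$ in $a(\kappa)$. Its remainder drops out at large $N$ by dominated convergence. The term with the largest $j$ produces $\ln^{j+1}(\kappa/\mu)$, so Eq. (4.11) permits only $j=0$. A term $p(a(\kappa))/(1-z)$ gives

$$r=p\,\ln\frac{\xi Q}{\kappa\bar N}+o(1).$$

Thus $p=A$ and $A\ln\xi=G$. Order $a$ gives $\xi=1$. Order $a^2$ then gives $G_2=0$, which contradicts Eq. (4.6). $\square$

A coupling-dependent choice $\ln\xi=a(Q)G_2/A_1+\dots$ only postpones the failure by one order. At order $a^3$ the coefficient of $\ln\bar N$ fixes $p_3=A_3$. The running of $a(Q)$ then leaves the unmatched term $-\beta_0G_2a^3\ln(Q^2/\kappa^2)$.

Result 2 does not dispute the Sudakov coefficients of Refs. [6]. It shows that they are not sufficient. A change of resummation scheme [20] moves terms between $D+\gamma_V/2$ and $\partial c$, but leaves $G$ unchanged. In the $b$-space cross section the missing term corresponds at NNLL to the factor

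$$\exp\Big(-2\int_0^\tau G\,d\tau'\Big)=\exp\Big\{-\frac\pi6C_F\,[\alpha_s(\mu_b)-\alpha_s(Q)]\Big\}.$$

### D. Positivity

The truncated rates can be negative in part of the range of $z$. The main difficulty lies in transitions between different quarks, which have no positive first-order term. The parameter $\lambda$ solves this problem.

**Result 3.** There is a constant $\lambda_0$, independent of $k$, with the following property. Take $\lambda>\lambda_0$, truncate the kernel at N$^k$LL, and replace $A$, $G$ and every $R_{ij}(z,a)$ by their positive parts $\max(0,\cdot)$. For $k>3$ assume condition (S). Then:

1. No perturbative coefficient of the solution changes at any $x>0$.
2. A non-negative input evolves into a non-negative $F$. Hence the cross section (2.2) is non-negative for all $p_t$, $y$ and $Q\ge\mu_0$.

*Proof.* Since $A_1>0$ and $G_2>0$, the replacement does not affect $A$ or $G$ at small coupling. The evolution at momentum fraction $x$ involves $R(z)$ only for $z\ge x$. For the first claim it is thus enough to show that, as $a\to0$,

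$$\int_x^1dz\,\max\{0,-R_{ij}(z,a)\}=O(a^p)\quad\text{for every }p.\tag{4.12}$$

Put $u=\ln(1/z)$ and fix $N_0>1$. The Fourier transform of $e^{-N_0u}R_n$ is $R_n(N_0+i\omega)$. Because $R_n\in\mathcal N$, this transform lies in $L^{p'}$ for every $p'>1$. By the Hausdorff-Young inequality, $R_n(z)$ lies in $L^p(x,1)$ for every finite $p$.

*Channels present at first order.* All four functions in Eq. (4.8) are bounded below by a constant $r_0>0$. Let $\rho=\sum_{n=2}^k|R_n|$ and $a\le1$. The rate can be negative only where $a\rho>r_0$. Its negative part is therefore at most

$$a^2\rho\,\theta(a\rho-r_0)\le a^{p+1}\rho^p/r_0^{p-1}.\tag{4.13}$$

Since $\rho^p$ is integrable, Eq. (4.12) follows.

*Transitions between different quarks or antiquarks.* Here Eq. (4.10) reads

$$R_{2,ij}=\gamma_{2,ij}+\mathcal C_{1,qg}\otimes R_{1,gq}-R_{1,qg}\otimes\mathcal C_{1,gq}+L\,R_{1,qg}\otimes R_{1,gq}.$$

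Equations (3.4) and (4.8) show that

$$\mathcal C_{1,qg}\ge0,\qquad\mathcal C_{1,gq}\le R_{1,gq},\qquad R_{1,qg}\ge T_R,\qquad R_{1,gq}\ge2C_F/z.$$

The two-loop kernels $\gamma_{2,ij}(z)$ are continuous on $(0,1)$, are $O(1/z)$ at small $z$, and vanish at least linearly at $z=1$ [16]. Hence $\gamma_{2,ij}\ge-g(1-z)/z$ for some number $g\ge0$. Using $1\otimes z^{-1}=(1-z)/z$, we obtain for $L\ge1$

$$R_{2,ij}\ge\big[2C_FT_R(L-1)-g\big]\frac{1-z}z.$$

We choose $\ln\lambda_0^2=1+g/(2C_FT_R)$. Since $(1-z)/z\ge u$, we then have $R_{2,ij}\ge r_0u$ with some $r_0>0$.

Because $R_n\in\mathcal N'$, the transform of these entries is integrable along ${\rm Re}\,N=N_0$. So $R_{n,ij}$ is continuous in $u$ and vanishes at $u=0$. Its $u$ derivative has transform $NR_{n,ij}(N)$, and is therefore locally in every $L^p$ with finite $p$. By Hardy's inequality the same is true of $R_{n,ij}/u$. We apply the estimate (4.13) to $R_{ij}/(au)$, with $\rho=\sum_{n=3}^k|R_{n,ij}|/u$. This proves Eq. (4.12) in the remaining channels.

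For the second claim, take an input with a finite moment $N_0$, and restrict the soft integral to $1-z>\epsilon$. All rates, weighted by $z^{N_0-1}$, are then integrable. Iterating the real terms gives a convergent series. Each term is a convolution of non-negative rates, multiplied by exponentials of the virtual terms, so the solution is a non-negative measure.

As $\epsilon\to0$ the kernel converges locally uniformly in $({\rm Im}\,N,\vec b,\mu)$, and so does $\tilde F$. By Lévy's continuity theorem the limit is again the transform of a non-negative measure. Equation (2.2) is a sum of convolutions of such measures with non-negative coefficients. $\square$

### E. 1-st order component

One iteration of Eq. (2.6) gives $F_q=a\,t_q+O(a^2)$ for $k>0$, where

$$\pi k^2t_q(x,k)=4C_F\int_x^{1-k/Q}\frac{z\,dz}{1-z}f_q\Big(\frac xz\Big)+\theta(Q-k)\,R_{1,qq}\otimes f_q+\theta(\lambda Q-k)\,R_{1,qg}\otimes f_g.\tag{4.14}$$

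The integral is zero if its upper limit is below $x$. The term subtracted in Eq. (2.3) is

$$\sigma_0\,a\sum_qe_q^2\big[t_q(x_1,p_t)f_{\bar q}(x_2)+f_q(x_1)t_{\bar q}(x_2,p_t)+(q\leftrightarrow\bar q)\big].\tag{4.15}$$

For $k\ll Q$,

$$\pi k^2t_q\to C_F\Big(2\ln\frac{Q^2}{k^2}-3\Big)f_q+(\gamma_1\otimes f)_q.$$

This reproduces the whole singular part of the first-order cross section [3]. The original Kwieciński kernel has the same limit. Whenever a window $\Lambda_{\rm QCD}\ll p_t\ll Q$ exists, the unsubtracted sum used in Ref. [1] therefore counts this part twice.

With $Z$ and $H_q$ kept through order $a$, Result 1 shows that the Fourier transform of the bracket in Eq. (2.3) vanishes at large $b$. The bracket thus contains no $\delta^2(\vec p_t)$ term, and it is integrable at $p_t=0$. Equation (2.3) is exact at order $a$ for all $p_t$. Its integral is the next-to-leading-order rapidity distribution, up to higher orders.

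## V. CONCLUSIONS

We have constructed a branching equation for unintegrated parton distributions that reproduces the leading-power Drell-Yan spectrum at any logarithmic order. Its kernel is explicit through N$^3$LL. Higher orders need only the anomalous dimensions and matching coefficients already used in $b$-space resummation.

The essential addition is a transverse recoil without loss of longitudinal momentum, at the rate $G=2\zeta_2\beta_0C_ia^2+\dots$. The Kwieciński and parton branching equations lack this term, and no choice of their splitting functions supplies it. The rates of the new equation can be made non-negative, so the resummed spectrum is positive by construction.

The results have the following limits:

- We have taken factorization and the threshold relations (3.2) from the literature, and have calculated no new loop coefficient.
- Positivity requires a non-negative input in the scheme $Z$, and condition (S) beyond N$^3$LL. It is proved for the resummed term (2.2), not for the matched sum (2.3).
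- As in other angular-ordered equations, the neglected terms start at the first power of $p_t/Q$. Matching removes them only through the order at which it is carried out.

A numerical solution and a fit of the input remain to be done.

## References

[1] A. Szczurek and G. Ślipek, arXiv:0808.1360.

[2] J. Kwieciński, Acta Phys. Polon. B 33, 1809 (2002); A. Gawron, J. Kwieciński and W. Broniowski, Phys. Rev. D 68, 054001 (2003).

[3] J. C. Collins, D. E. Soper and G. Sterman, Nucl. Phys. B 250, 199 (1985); J. C. Collins, *Foundations of Perturbative QCD* (Cambridge University Press, 2011).

[4] J. Kwieciński and A. Szczurek, Nucl. Phys. B 680, 164 (2004); K. Golec-Biernat and T. Stebel, arXiv:1911.10103.

[5] F. Hautmann, H. Jung, A. Lelek, V. Radescu and R. Žlebčík, arXiv:1708.03279; A. Bermudez Martinez et al., arXiv:1906.00919.

[6] A. Bermudez Martinez et al., Phys. Lett. B 868, 139762 (2025), arXiv:2412.21116; A. Ben Mahmoud, F. Hautmann and A. Lelek, arXiv:2611.40121.

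[7] S. Catani, B. R. Webber and G. Marchesini, Nucl. Phys. B 349, 635 (1991); A. Banfi, B. K. El-Menoufi and P. F. Monni, arXiv:1807.11487; S. Catani, D. de Florian and M. Grazzini, arXiv:1904.10365.

[8] T. Neumann and J. Campbell, arXiv:2207.07056; S. Camarda, L. Cieri and G. Ferrera, arXiv:2303.12781; G. Billis, J. K. L. Michel and F. J. Tackmann, arXiv:2411.16004.

[9] W. Bizoń, P. F. Monni, E. Re, L. Rottoli and P. Torrielli, arXiv:1705.09127; see also M. A. Ebert and F. J. Tackmann, arXiv:1611.08610.

[10] D. Keller, arXiv:2611.03712.

[11] B. Assi et al., arXiv:2610.02169.

[12] S. Jadach, A. Kusina, M. Skrzypek and M. Sławińska, arXiv:1102.5083; A. Kusina et al., arXiv:1106.1787.

[13] M. G. Echevarria, I. Scimemi and A. Vladimirov, arXiv:1604.07869.

[14] G. P. Korchemsky, Mod. Phys. Lett. A 4, 1257 (1989); A. Vogt, G. Soar, S. Moch and J. A. M. Vermaseren, arXiv:1008.0952.

[15] G. Lustermans, W. J. Waalewijn and L. Zeune, arXiv:1605.02740; G. Billis, M. A. Ebert, J. K. L. Michel and F. J. Tackmann, arXiv:1909.00811.

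[16] S. Moch, J. A. M. Vermaseren and A. Vogt, hep-ph/0403192; A. Vogt, S. Moch and J. A. M. Vermaseren, hep-ph/0404111.

[17] M.-x. Luo, T.-Z. Yang, H. X. Zhu and Y. J. Zhu, arXiv:1912.05778; M. A. Ebert, B. Mistlberger and G. Vita, arXiv:2006.05329.

[18] T. Becher, M. Neubert and G. Xu, arXiv:0710.0680. Their $\gamma^W$ equals $2\gamma_\delta+\gamma_V$.

[19] Y. Li and H. X. Zhu, arXiv:1604.01404; A. Vladimirov, arXiv:1610.05791.

[20] D. de Florian and M. Grazzini, hep-ph/0108273; S. Catani, D. de Florian and M. Grazzini, hep-ph/0008184.

[21] M. van Beekveld et al., arXiv:2406.02661.
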